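\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\dt}{\frac{dt}{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[The perturbed center of mass]{The perturbed center of mass and uniform rectifiability in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd map $\Omega$ of the unit sphere and an $n$-Ahlfors regular measure $\mu$ on $\R^d$, put
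\[
C_{\Omega,\mu}(x,t)=\frac1{t^{n+1}}\int_{B(x,t)}|x-y|\,\Omega\Big(\frac{x-y}{|x-y|}\Big)\,d\mu(y).
\]
Villa proved that in the plane, if $\Omega$ is $C^2$ and $(1+\delta)$-bi-Lipschitz with $\delta$ small, then $\mu$ is uniformly rectifiable exactly when $|C_{\Omega,\mu}|^2\,d\mu\,dt/t$ is a Carleson measure. We show that in high dimensions this fails for every $\delta>0$. For large $n$ we construct diffeomorphisms $\Omega$, of any finite smoothness and with $\delta=O(1/\log n)$, and purely unrectifiable $n$-Ahlfors regular measures on which the square function is bounded and the associated singular integral has principal values at every point. We also prove that the characterisation holds in all dimensions under a monotonicity condition that involves no smallness. In particular it holds when $\delta\log(2+\|\Omega\|_{C^2})$ is below an absolute constant, and the logarithm is sharp. Finally, it holds without any smoothness when $\delta$ is small in terms of $d$.
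\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Radon measure $\mu\ne0$ on $\R^d$ is \emph{$n$-Ahlfors--David regular} ($n$-ADR) if
\[
C_0^{-1}t^n\le\mu(B(x,t))\le C_0t^n\qquad\text{for } x\in\spt\mu,\ t>0 .
\]
It is \emph{uniformly rectifiable} (UR) if, in addition, a fixed proportion of the mass of each such ball lies in the image of an $n$-ball of the same radius under a Lipschitz map with a fixed constant. David and Semmes \cite{DS1,DS2} introduced this class to describe the sets on which singular integrals are bounded, and they asked how few kernels are needed to detect it. The Riesz kernel alone is enough: see \cite{MMV} for the plane, \cite{NTV} for codimension one, and the recent preprint \cite{OAI} for the intermediate dimensions.

Much less is known about which features of the Riesz kernel are responsible. A convenient test case is its piece at a single scale, $\int_{B(x,t)}(x-y)\,d\mu(y)$, which compares the center of a ball with its center of mass. Mattila \cite{Ma} and Mattila and Preiss \cite{MP} showed that an ADR measure for which these integrals all vanish is flat. They deduced that the existence of principal values implies rectifiability, and raised the question for other kernels. The corresponding square function characterises rectifiability, by the work of Mayboroda and Volberg \cite{MV}, Jaye, Nazarov and Tolsa \cite{JNT}, and Villa \cite{V1}.

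Now perturb the kernel. Given an odd Lipschitz map $\Omega:\bS^{d-1}\to\R^d$, let $K(x)=|x|\,\Omega(x/|x|)$ and
\[
C_{\Omega,\mu}(x,t)=\frac1{t^{n+1}}\int_{B(x,t)}K(x-y)\,d\mu(y).
\]
We say that $\Omega$ \emph{characterises uniform rectifiability} if, for each integer $0<n<d$, an $n$-ADR measure $\mu$ is UR precisely when
\begin{equation}\label{e:carl}
\int_B\int_0^{r_B}|C_{\Omega,\mu}(x,t)|^2\,\dt\,d\mu(x)\lesssim r_B^n
\end{equation}
for all balls $B$ centered on $\spt\mu$. By a \emph{$\delta$-isometry} we mean an odd $(1+\delta)$-bi-Lipschitz map of $\bS^{d-1}$ to itself. In the plane the following is known.

\begin{theorem}[Villa \cite{V1}]\label{t:villa}
There is $\delta>0$ such that every $\delta$-isometry of $\bS^1$ of class $C^2$ characterises uniform rectifiability.
\end{theorem}

This rests on \cite{V2}, where it is shown for the same kernels that $1$-ADR measures with $C_{\Omega,\mu}=0$ on their support are flat, and that the existence of principal values implies rectifiability for measures of positive lower and finite upper density. Both papers are confined to $d=2$. Our main result is that these theorems break down in high dimensions, however small $\delta$ is.

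\begin{theorem}\label{t:main}
Let $p\ge2$ be an integer, let $n\geq n_0(p)$, and let $d\ge4n^2$. There are a $C^p$ diffeomorphism $\Omega$ of $\bS^{d-1}$ and a purely $n$-unrectifiable $n$-ADR measure $\mu$ on $\R^d$ with the following properties, where $C$ is an absolute constant.
\begin{enumerate}
\item $\Omega$ is a $\delta$-isometry with $\delta=C/\log n$. On the unit sphere, $\|D^2K\|\le Cn$ and $\langle DK\,v,v\rangle\ge-\delta|v|^2$ for all $v\in\R^d$.
\item We have
\[
\sup_{x\in\spt\mu}\int_0^\infty|C_{\Omega,\mu}(x,t)|\,\dt<\infty .
\]
In particular \eqref{e:carl} holds.
\item The integrals
\[
\int_{\eps<|x-y|<R}\frac{K(x-y)}{|x-y|^{n+1}}\,d\mu(y),\qquad x\in\spt\mu,
\]
are bounded uniformly in $x,\eps,R$, and converge as $\eps\to0$ at every $x\in\spt\mu$.
\end{enumerate}
For the same $\Omega$ there is also a non-flat $n$-ADR measure whose coefficients $C_\Omega$ vanish identically on its support.
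\end{theorem}

By (3) and the $T(1)$ theorem \cite{Ch}, the singular integral is bounded on $L^2(\mu)$. So the David--Semmes problem also has a negative answer for these perturbations of the Riesz kernel. In the earlier examples of this type that we know, the kernel is far from the Riesz kernel. Huovinen's kernel \cite{Hu} is scalar and vanishes on whole lines. The kernel of Jaye and Nazarov \cite{JN} winds three times; their measure is not ADR, and principal values fail to exist on it. See also \cite{MPr}.

Closeness to an isometry is therefore not the right hypothesis. The next theorem gives one that works in every dimension.

\begin{theorem}\label{t:mono}
Let $\Omega:\bS^{d-1}\to\R^d$ be odd and $C^1$. Suppose that for each $v\ne0$ there is $v^*\in\R^d$ with
\begin{equation}\label{e:mono}
\langle DK(\omega)v,v^*\rangle>0\qquad\text{for all }\omega\in\bS^{d-1}.
\end{equation}
Then $\Omega$ characterises uniform rectifiability.
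\end{theorem}

The choice $v^*=v$ covers all kernels with $\langle DK\,v,v\rangle>0$. By Theorem \ref{t:main}(1), this cannot be relaxed to $\langle DK\,v,v\rangle\geq-\delta|v|^2$ for any fixed $\delta>0$. For a $C^1$ $\delta$-isometry of the circle, $DK$ stays within $O(\delta)$ of a single orthogonal matrix, so Theorem \ref{t:villa} is a special case. In higher dimensions $DK$ can spiral, and we obtain the following.

\begin{corollary}\label{c:log}
There is an absolute constant $c>0$ such that, in every dimension, a $C^2$ $\delta$-isometry characterises uniform rectifiability provided that
\[
\delta\,\log\Big(2+\sup_{\bS^{d-1}}\|D^2K\|\Big)\le c .
\]
\end{corollary}

Theorem \ref{t:main} shows that the corollary is sharp, apart from the value of $c$. If the dimension is fixed, the second derivatives play no role.

\begin{theorem}\label{t:fixed}
For each $d\geq2$ there is $\delta_d>0$ such that every $\delta_d$-isometry of $\bS^{d-1}$ characterises uniform rectifiability.
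\end{theorem}

Here $\delta_d$ does not depend on the regularity constant of the measure. By Theorem \ref{t:main}, necessarily $\delta_d\lesssim1/\log d$ for large $d$.

\begin{remark}
Several questions are left open. Our lower bound on $\delta_d$ comes from compactness and is not effective. The kernel in Theorem \ref{t:main} has finite smoothness, and we do not know whether it can be taken $C^\infty$. We prove nothing about measures of vanishing lower density.
\end{remark}

\subsection{Outline of the proofs}
Section \ref{s:forward} proves \eqref{e:carl} for UR measures and every odd Lipschitz $\Omega$. For $C^2$ kernels this is close to the variational estimates of Mas and Tolsa \cite{MT}; we give a short direct argument.

For Theorem \ref{t:mono} we find flat balls and show that flatness persists. This scheme is taken from Tolsa \cite{To}, and is also used in \cite{OAI}. The usual touching-ball argument is unavailable, because $K$ need not map half-spaces to half-spaces. We replace it by an identity expressing that the total force across a hyperplane is zero. Theorem \ref{t:fixed} combines the formula of Mattila and Preiss with Orponen's theorem on big projections.

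In Theorem \ref{t:main}, $\mu$ is the product of a plane $L$ of dimension $n-1$ and a one-dimensional Cantor set. Up to a tiny error, only directions within an angle $n^{-1/4}$ of $L$ contribute to $C_{\Omega,\mu}$. There are about $\log n$ dyadic scales above this angle. Across them a slow spiral, in the manner of John \cite{Jo}, turns the normal vectors through a right angle with distortion $1/\log n$. We turn them in a direction whose mean over $L$ is zero, so that the Cantor set becomes almost invisible. The remaining error is then cancelled exactly, for all radii at once, on a periodic array of closed curves. As in \cite{JN}, the Cantor set is obtained by repeating one exact configuration at widely separated scales.

\section{Preliminaries}

\subsection{Notation}
The relation $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means that both $a\lesssim b$ and $b\lesssim a$. Unless we say otherwise, $C$ may depend on $n,d,\Omega$ and on the constants in the hypotheses on $\mu$. We write $E=\spt\mu$, and $\pi_V$ for the orthogonal projection onto $V$. A measure is \emph{$k$-flat} if it is a positive multiple of $\HH^k$ on a $k$-plane.

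For $x\in E$, let $b\beta_E(x,t)$ be the infimum of those $\eps$ for which there is an $n$-plane $P\ni x$ such that $E\cap B(x,t)$ lies within $\eps t$ of $P$, and $P\cap B(x,t)$ lies within $\eps t$ of $E$. We also write $b\beta_\mu$ for $b\beta_E$.

\subsection{Cubes and trees}
We use David's dyadic cubes on $E$ (see \cite{DS2}). A cube $Q$ has a side length $\ell(Q)\in2^{\Z}$ and a center $z_Q$, and
\[
E\cap B(z_Q,c\ell(Q))\subset Q\subset \overline B(z_Q,\ell(Q)).
\]
A family $\mathcal F$ of cubes is \emph{Carleson} if $\sum_{Q\in\mathcal F,\,Q\subset R}\mu(Q)\lesssim\mu(R)$ for all cubes $R$. A \emph{tree} $\TT$ with top $R$ is a family of subcubes of $R$ that contains, with each $Q$, all cubes between $Q$ and $R$. To a tree we attach the $1$-Lipschitz function
\[
D(z)=\inf_{Q\in\TT}\big(\ell(Q)+\dist(z,Q)\big),\qquad z\in\R^d .
\]
If $Q\in\TT$ and $y\in B(z_Q,A\ell(Q))$, then $\ell(Q)\ge D(y)/(A+1)$. Summing a geometric series for each $y$, we get
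\begin{equation}\label{e:D}
\sum_{Q\in\TT}\frac1{\ell(Q)}\int_{B(z_Q,A\ell(Q))}D\,d\mu\lesssim_A\mu(R).
\end{equation}

\subsection{Criteria for uniform rectifiability}

\begin{theorem}[David and Semmes \cite{DS1,DS2}]\label{t:DS}
Let $\mu$ be $n$-ADR.
\begin{enumerate}
\item $\mu$ is UR if and only if $\{Q:b\beta_E(z_Q,3\ell(Q))>\eps\}$ is Carleson for every $\eps>0$.
\item If $\mu$ is UR and $\eta>0$, the cubes can be partitioned into a Carleson family and a collection of trees whose tops form a Carleson family. For each of these trees $\TT$ there is a rotated $n$-dimensional $\eta$-Lipschitz graph $\Gamma$ such that $\dist(y,\Gamma)\le\eta\ell(Q)$ whenever $Q\in\TT$, $y\in E$ and $\dist(y,Q)\le10\ell(Q)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Orponen \cite{Or}]\label{t:Or}
Let $F$ be a closed set such that $\HH^n|_F$ is $n$-ADR. Suppose there is $c>0$ such that, for each $z\in F$ and $t>0$, the inequality $\HH^n(\pi_V(F\cap B(z,t)))\ge ct^n$ holds for all $n$-planes $V$ in some ball of radius $c$ of the Grassmannian. Then $F$ has big pieces of Lipschitz graphs. In particular it is UR.
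\end{theorem}

\subsection{Symmetric measures}
A measure $\sigma$ is \emph{$\Omega$-symmetric} if
\begin{equation}\label{e:sym}
\int K(x-y)\,\varphi(|x-y|)\,d\sigma(y)=0
\end{equation}
for all $x\in\spt\sigma$ and all bounded Borel $\varphi$ of compact support. Call a cube $Q$ \emph{$A$-bad} if
\[
\int_{B(z_Q,A\ell(Q))}\int_{\ell(Q)/A}^{A\ell(Q)}|C_{\Omega,\mu}(x,t)|^2\,\dt\,d\mu(x)>\frac{\ell(Q)^n}A .
\]
If \eqref{e:carl} holds, the $A$-bad cubes form a Carleson family for each $A$.

\begin{lemma}\label{l:comp}
Suppose that $Q_i$ is not $i$-bad and $x_i\in Q_i$. Then a subsequence of the measures $\mu_i=\ell(Q_i)^{-n}\mu(x_i+\ell(Q_i)\,\cdot)$ converges weakly to an $\Omega$-symmetric measure $\sigma$, which is $n$-ADR with constant $C_0$. The supports converge locally in the Hausdorff distance.
\end{lemma}

\begin{proof}
Only the symmetry is not standard. For $\varphi\in C_c^\infty(0,\infty)$, the integral in \eqref{e:sym} with $\mu_i$ in place of $\sigma$ equals $-\int\varphi'(t)t^{n+1}C_{\Omega,\mu_i}(x,t)\,dt$. It tends to zero in $L^2(\mu_i)$ on each ball, and it converges locally uniformly in $x$. So the limit vanishes on $\spt\sigma$. General $\varphi$ follow by approximation.
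\end{proof}

When supports converge, a bound $b\beta(x,2t)\le\eps$ passes to or from the limit as $b\beta(x,t)\le2\eps+o(1)$. By a \emph{tangent} of an $n$-ADR measure $\sigma$ at $x\in\spt\sigma$ we mean a weak limit of $t_i^{-n}\sigma(x+t_i\,\cdot)$ with $t_i\to0$. Tangents of $\Omega$-symmetric measures are $\Omega$-symmetric.

\section{Uniform rectifiability implies the square function estimate}\label{s:forward}

The purpose of this section is the following result, which gives one implication in each of Theorems \ref{t:mono} and \ref{t:fixed}.

\begin{proposition}\label{p:forward}
If $\Omega$ is odd and Lipschitz and $\mu$ is UR, then \eqref{e:carl} holds.
\end{proposition}

\subsection{Estimates on Lipschitz graphs}

\begin{lemma}\label{l:graph}
Let $A:\R^n\to\R^{d-n}$ be $\frac1{10}$-Lipschitz, and let $\sigma$ be the image of $f\,du$ under $u\mapsto(u,A(u))$, where $0\le f\le1$. Then, for every ball $B\subset\R^n$,
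\[
\int_B\int_0^{r_B}|C_{\Omega,\sigma}((u,A(u)),t)|^2\,\dt\,du\lesssim r_B^n .
\]
\end{lemma}

\begin{proof}
Fix $u$, and let $2^i\le t<2^{i+1}$. Let $P$ be the derivative at $u$ of $A*\phi_{2^i}$, where $\phi_s$ is a standard mollifier. Put
\[
e(h)=A(u+h)-A(u)-Ph,\qquad \gamma_i(u)^2=2^{-i(n+2)}\int_{|h|<2^{i+1}}|e(h)|^2\,dh .
\]
For $|h|<2^{i+1}$, the map $A\mapsto e(h)$ is a Fourier multiplier of size $O(\min(|2^i\xi|^2,1))$. We subtract a constant from $A$, cut it off outside a multiple of $B$, and apply Plancherel's theorem. This gives Dorronsoro's estimate \cite{Do},
\[
\int_B\sum_{2^i\le r_B}\gamma_i(u)^2\,du\lesssim r_B^n .
\]

Now use polar coordinates $h=r\theta$. The function $r\mapsto|(r\theta,A(u+r\theta)-A(u))|$ has derivative at least $1/2$. It therefore takes the value $t$ at a single radius, and this radius is within $2|e(r_\theta\theta)|$ of $r_\theta:=t/|(\theta,P\theta)|$. Since $K$ is Lipschitz,
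\[
C_{\Omega,\sigma}((u,A(u)),t)=-\frac1{t^{n+1}}\int_{\bS^{n-1}}K(\theta,P\theta)\int_0^{r_\theta}f(u+r\theta)\,r^n\,dr\,d\theta+\mathcal E,
\]
where $|\mathcal E|\lesssim\gamma_i(u)+t^{-1}\int_{\bS^{n-1}}|e(r_\theta\theta)|\,d\theta$. By Cauchy--Schwarz, $\int_{2^i}^{2^{i+1}}|\mathcal E|^2\,dt/t\lesssim\gamma_i(u)^2$.

As $K$ is odd and $r_{-\theta}=r_\theta$, the main term is at most $C\int_{\bS^{n-1}}|M_\theta f(u,r_\theta)|\,d\theta$, where
\[
M_\theta f(u,s)=\frac1{s^{n+1}}\int_0^s\big(f(u+r\theta)-f(u-r\theta)\big)r^n\,dr .
\]
For fixed $u,i,\theta$, the radius $r_\theta$ is a constant multiple of $t$ lying in $[t/2,t]$. Hence it suffices to bound $\iint|M_\theta f(u,s)|^2\,du\,ds/s$, with $f$ restricted to $3B$. The multiplier of $M_\theta$ is $O(\min(|s\theta\cdot\xi|,|s\theta\cdot\xi|^{-1}))$, so this integral is $O(r_B^n)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:forward}}
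Apply Theorem \ref{t:DS}(2) with $\eta=1/20$. Since $|C_{\Omega,\mu}|\lesssim1$, it is enough to prove, for each tree $\TT$ with top $R$ and graph $\Gamma$, that
\begin{equation}\label{e:tree}
\sum_{Q\in\TT}\int_Q\int_{\ell(Q)/2}^{\ell(Q)}|C_{\Omega,\mu}(x,t)|^2\,\dt\,d\mu(x)\lesssim\mu(R).
\end{equation}

Let $Y=\{y\in E:\dist(y,R)\le2\ell(R)\}$. If $y\in Y$ and $D(y)>0$, there is $Q\in\TT$ with $D(y)/3\le\ell(Q)\le2D(y)$ and $\dist(y,Q)\le2D(y)$. Thus $\dist(y,\Gamma)\le D(y)/10$, and we let $\sigma_y$ be the normalised $\HH^n$ measure on $\Gamma\cap B(y,D(y)/2)$. If $D(y)=0$, then $y\in\Gamma$, and we let $\sigma_y$ be the unit mass at $y$. Because $D$ is $1$-Lipschitz and $\mu$ is ADR, the measure $\sigma=\int_Y\sigma_y\,d\mu(y)$ has bounded density on $\Gamma$.

Let $x\in Q\in\TT$, $\ell=\ell(Q)$, $\ell/2\le t\le\ell$ and $x'\in\spt\sigma_x$. Write $\Delta=D(x)+D(y)$. Moving $x$ to $x'$ and $y$ to a point of $\spt\sigma_y$ changes $x-y$ by at most $\Delta/2\le\ell+|x-y|/2$. Therefore
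\[
|C_{\Omega,\mu}(x,t)-C_{\Omega,\sigma}(x',t)|\lesssim\frac1{\ell^n}\int_{B(x,5\ell)}\Big(\frac\Delta\ell+\mathbf 1_{\{||x-y|-t|\le\Delta\}}\Big)\,d\mu(y).
\]
The right side is bounded, so it dominates a constant multiple of its square. Its integral over $x$ and $t$ as in \eqref{e:tree} is at most $C\ell^{-1}\int_{B(z_Q,6\ell)}D\,d\mu$. By \eqref{e:D}, these errors add up to $O(\mu(R))$. Finally we average in $x'$ with respect to $\sigma_x$. The terms involving $C_{\Omega,\sigma}$ contribute at most $\int\int_0^{\ell(R)}|C_{\Omega,\sigma}|^2\,\dt\,d\sigma$, which is $O(\mu(R))$ by Lemma \ref{l:graph}. \qed

\section{Monotonicity and the square function estimate imply uniform rectifiability}\label{s:mono}

Throughout this section, except in the last subsection, $\Omega$ is as in Theorem \ref{t:mono}. Let $\mathcal S$ be the class of $\Omega$-symmetric measures that are $n$-ADR with constant $C_0$ and contain $0$ in their support.

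Fix a smooth function $\varphi\ge0$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and put $\psi(t)=-\varphi'(t)/t$. For $\sigma\in\mathcal S$ let
\[
F(z)=\int K(z-y)\varphi(|z-y|)\,d\sigma(y).
\]
The derivative of the integrand is bounded, and continuous for $z\neq y$. Hence $F$ is $C^1$, and $DF$ has a modulus of continuity $\omega$ that is uniform over $\mathcal S$. We have $DF=M-T$, where
\begin{align*}
M(x)v&=\int DK(x-y)v\;\varphi(|x-y|)\,d\sigma(y),\\
T(x)v&=\int K(x-y)\,\langle x-y,v\rangle\,\psi(|x-y|)\,d\sigma(y).
\end{align*}
By \eqref{e:mono} and the compactness of the sphere, there is $c_1>0$ with the following property: for each unit vector $v$ there is a unit vector $v^*$ such that
\begin{equation}\label{e:M}
\langle M(x)v,v^*\rangle\ge c_1\qquad\text{for all }\sigma\in\mathcal S,\ x\in\spt\sigma .
\end{equation}
Since $F$ vanishes on $\spt\sigma$,
\begin{equation}\label{e:chord}
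|DF(x)(y-x)|\le\omega(|y-x|)\,|y-x|\qquad\text{for }x,y\in\spt\sigma .
\end{equation}

\subsection{Absence of holes}

\begin{lemma}\label{l:holes}
Let $\sigma\in\mathcal S$. Suppose that the supports of $\sigma$ and of all its iterated tangents span the same linear subspace $U$. Then $\spt\sigma=U$, and so $\dim U=n$.
\end{lemma}

\begin{proof}
If not, take a point of $U\setminus\spt\sigma$, and replace $\sigma$ by a tangent at a nearest point of $\spt\sigma$. Then $\spt\sigma\subset\{y:\langle y,e\rangle\ge0\}$ for some unit vector $e\in U$.

Let $x\in\spt\sigma$. By \eqref{e:chord}, $DF(x)$ vanishes on the support of any tangent at $x$, and hence on $U$. Thus $T(x)e=M(x)e$.

For small $\eta>0$, the function $g(x)=\exp(-\eta\langle x,e\rangle-\eta^2|x|)$ is $\sigma$-integrable, because $\sigma$ lives in the half-space. For $|x-y|\le1$,
\[
g(y)-g(x)=g(x)\big(\eta\langle x-y,e\rangle+O(\eta^2)\big).
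\]
Using \eqref{e:sym} in each variable, we find
\[
0=\iint K(x-y)\psi(|x-y|)\big(g(y)-g(x)\big)\,d\sigma(y)\,d\sigma(x)=\int g(x)\big(\eta\,T(x)e+O(\eta^2)\big)\,d\sigma(x).
\]
Taking the inner product with $e^*$ contradicts \eqref{e:M} when $\eta$ is small.
\end{proof}

\begin{lemma}\label{l:persist}
There is $\eps_1>0$ with the following property. For each $\eps>0$ there is $\lambda\in(0,1)$ such that, if $\sigma\in\mathcal S$ and $b\beta_\sigma(0,2)\le\eps_1$, then $b\beta_\sigma(0,t)\le\eps/4$ for all $t\le2\lambda$.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector normal to the approximating plane in $B(0,2)$. Then $|T(0)v|\lesssim\eps_1$, so \eqref{e:M} gives $|DF(0)v|\ge c_1/2$ if $\eps_1$ is small.

Suppose that the conclusion fails for measures $\sigma_i$ and radii $t_i\to0$. Along a subsequence, $DF_i(0)$ converges to a matrix of rank at least $d-n$, and $t_i^{-n}\sigma_i(t_i\,\cdot)$ converges to some $\sigma\in\mathcal S$. By \eqref{e:chord}, $\sigma$ is supported in the kernel $U$ of this matrix, and $\dim U\le n$. The support of an $n$-ADR measure spans at least $n$ dimensions, so Lemma \ref{l:holes} applies and $\spt\sigma$ is an $n$-plane. Hence $b\beta_{\sigma_i}(0,t_i)\to0$, a contradiction.
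\end{proof}

\subsection{Proof of Theorem \ref{t:mono}}
Assume \eqref{e:carl}. Fix $\eps\le\eps_1/2$, and let $\lambda$ be given by Lemma \ref{l:persist}. Call $Q$ \emph{flat} if $b\beta_E(x,t)\le\eps$ for all $x\in Q$ and $\lambda\ell(Q)\le t\le4\ell(Q)$. We claim that, for $A$ large, every cube $Q$ that is not $A$-bad has these two properties.
\begin{enumerate}
\item[(a)] If $Q$ is flat, so are its children.
\item[(b)] $Q$ has a flat descendant at most $A$ generations below it.
\end{enumerate}
Property (a) follows from Lemmas \ref{l:comp} and \ref{l:persist}. If (b) fails for cubes $Q_i$ with $A=i\to\infty$, let $\sigma$ be the limit in Lemma \ref{l:comp} with $x_i=z_{Q_i}$. Take a tangent of $\sigma$ at $0$, and among its iterated tangents choose one whose support has a span of least dimension. By Lemma \ref{l:holes}, this support is an $n$-plane. So, arbitrarily near $0$, there are balls in which $b\beta_\sigma$ is as small as we wish. For large $i$ such a ball yields a flat subcube of $Q_i$ at a fixed depth, a contradiction.

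Call a flat cube \emph{initial} if its parent is not flat. By (b), each cube that is neither flat nor $A$-bad contains an initial cube at most $A$ generations below it. If $Q'\subsetneq Q$ are initial, then (a) gives an $A$-bad cube $Q''$ with $Q'\subsetneq Q''\subset Q$. So along any chain of cubes, the number of initial cubes exceeds the number of $A$-bad ones by at most one. It follows that the initial cubes are Carleson, and therefore so are the non-flat cubes. By Theorem \ref{t:DS}(1), $\mu$ is UR. The converse is Proposition \ref{p:forward}. \qed

\subsection{Proof of Corollary \ref{c:log}}
Here all constants are absolute. The identity
\[
|K(r\omega)-K(r'\omega')|^2=(r-r')^2+rr'|\Omega(\omega)-\Omega(\omega')|^2
\]
shows that $K$ is $(1+\delta)$-bi-Lipschitz. It is onto, by invariance of domain.

Fix unit vectors $\omega,v,e$ and $s>0$. Put $x=\omega+sv$, and choose $z$ with $K(z)=K(x)+se$. By polarisation,
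\[
\langle K(x\pm sv)-K(x),se\rangle=\pm\langle sv,z-x\rangle+O(\delta s^2).
\]
Add the two identities. Since $e$ is arbitrary, the quotients $\Delta_s=(K(\omega+sv)-K(\omega))/s$ satisfy $|\Delta_{2s}-\Delta_s|\lesssim\delta$.

Let $N=2+\sup_{\bS^{d-1}}\|D^2K\|$. We have $|\Delta_s-DK(\omega)v|\lesssim Ns$ for $s\le1/2$, and $|\Delta_s-K(v)|\le3/s$ by homogeneity. Summing over the dyadic scales between a small multiple of $1/N$ and a large constant gives
\[
|DK(\omega)v-K(v)|\le\tfrac12+C\delta\log N<1 .
\]
Thus \eqref{e:mono} holds with $v^*=K(v)$. \qed

\section{Proof of Theorem \ref{t:fixed}}\label{s:fixed}

\subsection{Symmetric measures are nearly flat}

\begin{proposition}\label{p:reif}
For each $\eps>0$ there is $\delta=\delta(d,\eps)>0$ with the following property. If $\Omega$ is a $\delta$-isometry and $\sigma$ is $\Omega$-symmetric and $n$-ADR, with any constant, then $b\beta_\sigma(x,t)\le\eps$ for all $x\in\spt\sigma$ and $t>0$.
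\end{proposition}

\begin{proof}
Call a sequence $\sigma_i$ \emph{admissible} if $\sigma_i$ is $n$-ADR, $0\in\spt\sigma_i$, and $\sigma_i$ is symmetric for a $\delta_i$-isometry, where $\delta_i\to0$. Let $\mathcal L$ be the set of nonzero weak limits of admissible sequences. The $\delta_i$-isometries subconverge to an orthogonal map. So each $\nu\in\mathcal L$ satisfies \eqref{e:sym} with $K=\mathrm{Id}$ at every limit of points of $\spt\sigma_i$, and in particular on $\spt\nu\cup\{0\}$. By a diagonal argument, $\mathcal L$ also contains every nonzero limit of measures $c_m\nu(y+t_m\,\cdot)$ with $y\in\spt\nu$.

Say that $\nu$ has \emph{order} $k\in\{0,1,\dots\}$ if $\nu(B(0,t))=O(t^{k+1/2})$ as $t\to\infty$. Let $k$ be the least order of a member of $\mathcal L$.

\smallskip
\emph{Step 1: every $\nu\in\mathcal L$ of order $k$ is $k$-flat, with $0\in\spt\nu$.} We begin with the argument of Mattila and Preiss \cite{MP}. Let $G(t)=\int e^{-|y|^2/2t^2}\,d\nu(y)$, and choose $t_m\to\infty$ such that $G(\lambda t_m)\le\lambda^{k+3/4}G(t_m)$ for all $\lambda\ge1$. Write $w=y/t_m$, and let $\mathbb E$ be the average with respect to $e^{-|w|^2/2}\,d\nu(y)$. Differentiating at $\lambda=1$ gives $\mathbb E|w|^2\le k+3/4$, and $\lambda=2$ gives $\mathbb E e^{3|w|^2/8}\le 2^{k+1}$. Also $\mathbb Ew=0$. So, for $x\in\spt\nu$,
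\[
0=t_m\,\mathbb E\big[(w-x/t_m)e^{\langle w,x\rangle/t_m}\big]=\mathbb E[w\otimes w]\,x-x+O(1/t_m).
\]
Thus the matrices $\mathbb E[w\otimes w]$, whose traces are at most $k+3/4$, tend to the identity on $U=\operatorname{span}(\spt\nu)$. Hence $\dim U\le k$.

The function $z\mapsto\int e^{-|z-y|^2}d\nu(y)$ is real analytic on $U$, and its gradient vanishes on $\spt\nu$. If it is constant, then $\nu$ is a multiple of Lebesgue measure on $U$, and $\dim U=k$ by the minimality of $k$. Otherwise $k\geq1$ and $\spt\nu$ has Hausdorff dimension at most $k-1$. Then $t^{1/2-k}\nu(B(y,t))$ is unbounded as $t\to0$ at some $y\in\spt\nu$. Choose radii $t\to0$ at which this ratio is at least half of its supremum over $[t,1]$. Blowing up along them produces a member of $\mathcal L$ of order $k-1$, which is impossible.

\smallskip
\emph{Step 2.} Put $Z_i(t)=\int(1-|y|/t)_+\,d\sigma_i(y)$. We claim that if an admissible sequence converges to a nonzero measure of order $k$, then for large $i$
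\begin{equation}\label{e:doub}
2^{k-1/2}<Z_i(2t)/Z_i(t)<2^{k+1/2}\qquad\text{for all }t\le1 .
\end{equation}
By Step 1 the ratio tends to $2^k$, locally uniformly in $t>0$. So if the claim fails along a subsequence, the largest radius $t_i\le1$ at which it fails tends to $0$, and there the ratio equals $2^{k\pm1/2}$. The measures $\sigma_i(t_i\,\cdot)/Z_i(t_i)$ then subconverge to a member of $\mathcal L$ of order $k$ whose ratio at $t=1$ is not $2^k$. This contradicts Step 1. Since $\sigma_i$ is $n$-ADR, \eqref{e:doub} forces $k=n$.

\smallskip
\emph{Step 3.} Let $\sigma_i$ be any admissible sequence. Choose $T_i\ge1$ maximising $t^{-n-1/2}Z_i(t)$ on $[1,\infty)$. The measures $\sigma_i(T_i\,\cdot)/Z_i(T_i)$ subconverge to a nonzero measure of order $n$. Applying Step 2 to them, we get $Z_i(t)\le C(n)t^{n+1/2}Z_i(1)$ for all $t\ge1$. By Step 1, $\sigma_i/Z_i(1)$ subconverges to an $n$-flat measure on a plane $U$.

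Every point of $U$ is a limit of points of $\spt\sigma_i$. Conversely, \eqref{e:sym} holds with $K=\mathrm{Id}$ at any such limit, and this forces the limit to lie in $U$. Hence $b\beta_{\sigma_i}(0,1)\to0$ along a subsequence. By translation and dilation invariance, this proves the proposition.
\end{proof}

\subsection{From flatness to big projections}
Put $\eps_0=10^{-5}$, and let $\delta_d=\delta(d,\eps_0/4)$. Let $\Omega$ be a $\delta_d$-isometry and assume \eqref{e:carl}. We must show that $\mu$ is UR. Theorem \ref{t:DS}(1) does not apply directly, since $\eps_0$ is fixed.

Inside a given cube, split the cubes that are not $A$-bad into maximal trees. Their tops form a Carleson family. Fix one such tree $\TT$, with top $R$. If $y\in E$, $D(y)\le100t$ and $t\le\ell(R)$, then there is $Q\in\TT$ with $t\le\ell(Q)\le200t$ and $\dist(y,Q)\le200t$. So, for $A$ large, Lemma \ref{l:comp} and Proposition \ref{p:reif} give
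\begin{equation}\label{e:flat}
b\beta_E(y,t)<\eps_0\qquad\text{whenever } y\in E,\ D(y)\le100t,\ t\le\ell(R).
\end{equation}
The next lemma is a simple form of Reifenberg's construction \cite{Re}.

\begin{lemma}\label{l:map}
Let $x\in E$ and $D(x)\le t\le\ell(R)$, and let $P$ be an approximating plane for $B(x,t)$. There is a continuous map $g:P\cap\overline B(x,t/2)\to\R^d$ such that $|g(z)-z|\le t/100$ and $\dist(g(z),E)\le D(g(z))/30$ for all $z$.
\end{lemma}

\begin{proof}
Let $s_m=4^{-m}t/1000$ and $X_m=\{z:\dist(z,E)\le s_m,\ D(z)\le200s_m\}$. Cover $X_m$ by balls $B(y,2s_m)$, $y\in E$, that meet it. Let $p_m$ be the average, with respect to a subordinate partition of unity, of the projections onto the approximating planes for the balls $B(y,10s_m)$. Then $|p_m(z)-z|\le2s_m$ on $X_m$. By \eqref{e:flat}, all the projections of $z$ that occur lie within $20\eps_0s_m$ of any one of these planes, and hence so does their average. Thus $\dist(p_m(z),E)\le30\eps_0s_m\le s_{m+1}$.

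Let $\lambda_m:\R^d\to[0,1]$ be continuous, equal to $1$ where $D\le100s_m$ and to $0$ where $D\ge200s_m$. Define
\[
g_0(z)=z,\qquad g_{m+1}=g_m+\lambda_m(g_m)\big(p_m(g_m)-g_m\big).
\]
As long as the earlier factors $\lambda$ equal $1$, we have $\dist(g_m(z),E)\le s_m$. At the first $m$ with $\lambda_m(g_m(z))<1$, we get $\dist(g_{m+1}(z),E)\le3s_m$ and $D(g_{m+1}(z))\ge98s_m>200s_{m+1}$, and the point never moves again. So $g_m$ takes values in $X_m\cup\{D\ge200s_m\}$, and each $g_m$ is well defined and continuous. Their uniform limit has the required properties.
\end{proof}

We now approximate $E$ along the tree, much as in \cite{AV}. Let $E_0=\{D=0\}\subset E$. Choose a maximal family of points $x_i\in E\setminus E_0$ such that the balls $B(x_i,D_i/10)$ are disjoint, where $D_i=D(x_i)$. Every point of $E\setminus E_0$ then lies within $2D_i/9$ of some $x_i$. Let $S_i$ be the union of the closed $n$-discs of radius $D_i/20$ that are centered at $x_i$ and parallel to the coordinate $n$-planes. Set
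\[
F=E_0\cup\bigcup_iS_i .
\]
This set is closed, and it is $n$-ADR. At radii below $D/2$ this is clear. At larger radii it follows from $\HH^n(S_i)\sim\mu(B(x_i,D_i/10))\sim\mu(B(x_i,D_i))$.

We check that Theorem \ref{t:Or} applies to $F$, uniformly in $\TT$. Let $x,t,P,g$ be as in Lemma \ref{l:map}. The image of $g$ lies in $E_0\cup\bigcup_iB(x_i,D_i/3)$, and $S_i\subset B(x,2t)$ for each ball that it meets. If an $n$-plane $V$ makes an angle at most $1/100$ with $P$, then by degree theory the image of $\pi_V\circ g$ contains a ball of radius $t/4$ in $V$. Also $\pi_V(S_i)$ contains a ball of radius $c(d)D_i$ about $\pi_V(x_i)$. Vitali's covering lemma in $V$ now gives
\[
\HH^n\big(\pi_V(F\cap B(x,2t))\big)\gtrsim t^n .
\]
This treats the balls $B(z,t)$, $z\in F$, with $D(z)\ll t\lesssim\ell(R)$. In the remaining cases, $t\lesssim D(z)$ and $t\gg\ell(R)+D(z)$, the set $F\cap B(z,t)$ contains a disc of radius comparable to $t$. (In the second case, $E\cap B(z,t/4)$ contains a point where $D\sim t$.) Hence $F$ is UR, with constants independent of $\TT$.

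\subsection{Conclusion}
Let $\eps>0$ be small. Since $D$ is Lipschitz, \eqref{e:D} shows that the cubes $Q\in\TT$ with $D>\eps\ell(Q)$ somewhere in $E\cap B(z_Q,100\ell(Q))$ have total mass $O_\eps(\mu(R))$. For any other $Q\in\TT$, the sets $E$ and $F$ are within $C\eps\ell(Q)$ of each other in $B(z_Q,50\ell(Q))$. Therefore
\[
b\beta_E(z_Q,3\ell(Q))\lesssim\eps+b\beta_F(z_{Q'},3\ell(Q')),
\]
where $Q'$ is a cube of $F$ of side $4\ell(Q)$ containing a point nearest to $z_Q$. Each $Q'$ arises boundedly many times. By Theorem \ref{t:DS}(1) for $F$, the cubes $Q\in\TT$ with $b\beta_E(z_Q,3\ell(Q))>C\eps$ have total mass $O_\eps(\mu(R))$. We sum over the trees, add the $A$-bad cubes, and apply Theorem \ref{t:DS}(1) to $E$. This shows that $\mu$ is UR. The converse is Proposition \ref{p:forward}. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:example}

\subsection{Arrays of closed curves}
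Let $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are copies of $\C^2$. The curve
\[
\gamma(s)=(e^{is},e^{2is}),\qquad -\pi\le s\le\pi,
\]
has speed $\sqrt5$ and length $\Lambda=2\pi\sqrt5$. An \emph{array} is the arclength measure on $\bigcup_{k\in\Z}(\gamma+k\Lambda e)$, where $\gamma$ is placed in one of the spaces $V_1,V_2$ and $e$ is a unit vector in the other.

The next lemma says that a radial kernel can be altered near the origin so that it annihilates all arrays at all scales. In its statement and proof, constants depend only on $p$.

\begin{lemma}\label{l:key}
There is $N=N(p)$ with the following property. Let $0<\tau\le1/10$, and let $w\in C^N(\R)$ be supported in $[\tau,1]$. Then there is an odd map $\kappa_1\in C^p(V;V)$, supported in $\{|z|\le\tau\}$, such that
\[
\|\kappa_1\|_{C^p}\le C\tau^{-C}\|w\|_{C^N},
\]
and such that $\kappa(z)=w(|z|^2)z+\kappa_1(z)$ satisfies
\begin{equation}\label{e:array}
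\int\kappa\Big(\frac{x-y}\rho\Big)\,d\sigma(y)=0
\end{equation}
for every array $\sigma$, every $x\in\spt\sigma$ and every $\rho>0$.
\end{lemma}

\begin{proof}
Put $m=2p+3$ and $N=2m+p+2$.

\smallskip
\emph{Step 1: vanishing moments.} Fix $h_0,\dots,h_m\in C_c^\infty(1/4,1)$ such that $\int h_a(t)t^{-b-1/2}\,dt$ equals $1$ for $a=b$ and $0$ for $a\neq b$, where $0\le a,b\le m$. Let
\[
\tilde w(t)=w(t)-\sum_{a=0}^m\tau^{2a-1}h_a(t/\tau^2)\int w(t')\,t'^{-a-1/2}\,dt' .
\]
Then $M:=\|\tilde w\|_{C^N}\le C\tau^{-C}\|w\|_{C^N}$, and $\int\tilde w(t)t^{-a-1/2}\,dt=0$ for $a\le m$. Integrating by parts,
\begin{equation}\label{e:mom}
\int_\R\tilde w^{(a)}(t^2)\,dt=0\qquad(0\le a\le m).
\end{equation}
The function $t\tilde w'(t)$ has the same vanishing moments.

\smallskip
\emph{Step 2: the force to be cancelled.} Consider an array with $\gamma\subset V_1$. All the kernels below commute with the maps $\operatorname{diag}(e^{is},e^{2is})$ of $V_1$, so it is enough to check \eqref{e:array} at $x=\gamma(0)$. Write $\gamma(0)-\gamma(s)=u=(u_1,u_2)$ and $\xi=2\sin(s/2)$. Then
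\begin{equation}\label{e:u}
|u_1|^2=\xi^2,\qquad|u_2|^2=\xi^2(4-\xi^2),\qquad\operatorname{Re}u_i=|u_i|^2/2 .
\end{equation}
Take the kernel $\tilde w(|z|^2)z$ in \eqref{e:array}. The components along $e$ cancel between $k$ and $-k$, and the imaginary parts cancel between $s$ and $-s$. What is left is $\frac{\sqrt5}{2\rho}(F_1(\rho),F_2(\rho))\in V_1$, where
\[
F_i(\rho)=\sum_{k\in\Z}\int_{-\pi}^\pi\tilde w\Big(\frac{|u|^2+k^2\Lambda^2}{\rho^2}\Big)|u_i|^2\,ds .
\]
We claim that $F_i(\rho)=\rho^3f_i(\rho^2)$, where $f_i\in C^p[0,\infty)$ and
\begin{equation}\label{e:f}
|f_i^{(a)}(R)|\lesssim M(1+R)^{-m}\qquad(0\le a\le p).
\end{equation}

For $\rho\le1$, only $k=0$ and $|\xi|\le\rho$ contribute. Substituting $\xi=\rho\zeta$ gives
\[
f_1(R)=\int_{-1}^1\tilde w\big(\zeta^2(5-R\zeta^2)\big)\frac{\zeta^2\,d\zeta}{\sqrt{1-R\zeta^2/4}},
\]
and $f_2$ has the extra factor $4-R\zeta^2$ in the integrand. This proves \eqref{e:f} for $R\le1$.

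For $\rho\ge1$, expand $\tilde w$ to order $m$ about $(k\Lambda/\rho)^2$. There are $O(\rho)$ nonzero terms, so the remainders add up to $O(M\rho^{-2m-1})$. By \eqref{e:mom} and Poisson summation,
\[
\sum_k\tilde w^{(a)}\big((k\Lambda/\rho)^2\big)=O(M\rho^{1-N+a}),
\]
and this sum is multiplied by $(|u|/\rho)^{2a}/a!$. Hence $|F_i(\rho)|\lesssim M\rho^{-2m}$. Applying $\rho\,\partial_\rho$ replaces $\tilde w(t)$ by $-2t\tilde w'(t)$, which preserves \eqref{e:mom} and costs one derivative. By the choice of $N$ we may do so $p$ times, and \eqref{e:f} follows.

\smallskip
\emph{Step 3: the correction.} For $z=(z_1,z_2,z')\in\C\times\C\times V_2$ with $z_1\ne0$, set
\[
\alpha(z)=4-\frac{|z_2|^2}{|z_1|^2},\qquad R(z)=\frac{\alpha(z)}{|z_1|^2}.
\]
By \eqref{e:u}, $\alpha(u/\rho)=\xi^2$ and $R(u/\rho)=\rho^2$. Thus a rescaled chord of $\gamma$ determines the scale $\rho$. This is the reason for our choice of $\gamma$.

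Fix a nonzero smooth function $\psi\ge0$ supported in $[\frac1{100},\frac1{50}]$, and a smooth function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$. Define
\[
\kappa'(z)=\psi\Big(\alpha(z)+\frac{|z_1|^2}{\tau^2}\Big)\,\chi\Big(\frac{|z'|^2}{|z_1|^2}\Big)\,\big(c_1(R(z))z_1,\ c_2(R(z))z_2,\ 0\big),
\]
and $\kappa'(z)=0$ when $z_1=0$. The real functions $c_1,c_2$ are still to be chosen.

As $\Lambda>2$, the factor $\chi$ kills the terms with $k\ne0$. So $\kappa'$ contributes $\frac{\sqrt5}{2\rho}c_i(\rho^2)G_i(\rho)$ to the $i$th coordinate of \eqref{e:array}, where
\[
G_i(\rho)=\int_{-\pi}^\pi\psi(\xi^2/y)\,|u_i|^2\,ds,\qquad y=\frac{\tau^2\rho^2}{1+\tau^2\rho^2}.
\]
Substituting $\xi=\sqrt y\,\zeta$ shows that $G_i(\rho)=y^{3/2}g_i(y)$, where $g_i$ is smooth and positive on $[0,1]$ and does not depend on $\tau$. We therefore take
\[
c_i(R)=-\frac{(1+\tau^2R)^{3/2}\,f_i(R)}{\tau^3\,g_i\big(\tau^2R/(1+\tau^2R)\big)}\qquad(R\ge0),
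\]
so that $c_i(\rho^2)G_i(\rho)=-F_i(\rho)$. For $R<0$, let $c_i$ be its Taylor polynomial of order $p$ at $0$, multiplied by a smooth cutoff that equals $1$ near $0$ and vanishes for $R\le-1$. By \eqref{e:f},
\[
|c_i^{(a)}(R)|\lesssim M\tau^{-3}(2+R)^{2-m}\qquad(R\ge-1,\ 0\le a\le p).
\]

Where $\kappa'\neq0$ we have $\alpha\ge-|z_1|^2$ and $\alpha+|z_1|^2/\tau^2\le1/50$. Hence $|z_1|\le\tau/7$ and $|z|^2\le7|z_1|^2$. We also have $(R+\tau^{-2})|z_1|^2\ge1/100$, and so $2+R\ge\tau^2/(100|z|^2)$. Consequently the derivatives of $\kappa'$ of order at most $p$ are bounded by
\[
CM\tau^{-C}|z|^{-3p}(2+R)^{2-m}\le CM\tau^{-C}|z|^{p+2}.
\]
Thus $\kappa'$ is an odd $C^p$ map supported in $\{|z|\le\tau\}$, and $\|\kappa'\|_{C^p}\le CM\tau^{-C}$.

Define $\kappa''$ in the same way, with $V_1$ and $V_2$ interchanged. It is odd in the $V_2$ variable alone. So it contributes nothing for arrays with $\gamma\subset V_1$, the terms $k$ and $-k$ cancelling. By symmetry, the map
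\[
\kappa_1(z)=(\tilde w-w)(|z|^2)\,z+\kappa'(z)+\kappa''(z)
\]
works for both kinds of array.
\end{proof}

\subsection{Construction of $\Omega$}
Let $j=n-1$ and $L=\R^j$, and let $H$ be the Euclidean space of traceless symmetric $j\times j$ matrices. The space $L\oplus V\oplus(V\otimes H)$ has dimension $4j^2+5j\le d$, and we regard it as a subspace of $\R^d$. For $l\in L\setminus\{0\}$ put
\[
q(l)=\Big(1-\frac1j\Big)^{-1/2}\Big(\frac{l\otimes l}{|l|^2}-\frac Ij\Big)\in H .
\]
This is a unit vector. It is even in $l$ and has mean zero on spheres centered at $0$. Define a skew-symmetric operator $J_l$ on $L^\perp$ by
\[
J_lv=v\otimes q(l),\qquad J_l(v\otimes h)=-\langle h,q(l)\rangle v\qquad(v\in V,\ h\in H),
\]
and by $J_l=0$ on the remaining directions. Then $J_l^3=-J_l$, and $e^{aJ_l}v=v\cos a+v\otimes q(l)\sin a$ for $v\in V$.

Choose a smooth function $a:[0,1]\to[0,\pi/2]$ such that
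\[
a=\frac\pi2\ \text{ on }[0,j^{-1/4}],\qquad a=0\ \text{ on }[j^{-1/8},1],\qquad|a^{(k)}(\theta)|\le\frac{C_k}{\theta^k\log j}\quad(k\ge1).
\]
A fixed smooth function of $\log\theta/\log j$ will do. For $x=l+u$ with $l\in L$ and $u\in L^\perp$, write $\theta=|u|/|x|$ and set
\[
K_0(x)=l+e^{a(\theta)J_l}u .
\]
The map $K_0$ is odd, homogeneous of degree one, and smooth away from $0$, and $|K_0(x)|=|x|$. Its derivative is the orthogonal map $O_x=\mathrm{Id}_L\oplus e^{a(\theta)J_l}$ plus an error. The error vanishes for $\theta\ge j^{-1/8}$, and otherwise has norm at most $C\theta(|a'(\theta)|+1)$. So, on the unit sphere and with absolute constants,
\begin{equation}\label{e:K0}
\|DK_0(x)-O_x\|\le\frac C{\log j},\qquad\|D^2K_0(x)\|\le Cj^{1/4}.
\end{equation}
Moreover $\langle O_xv,v\rangle\ge0$ for all $v$, because $0\le a\le\pi/2$.

Now apply Lemma \ref{l:key} with $\tau=j^{-1/2}$ and
\[
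w(t)=(1-t)^{j/2-1}\cos a(\sqrt t)\quad(0\leq t\leq 1),\qquad w(t)=0\quad\text{otherwise}.
\]
This function is supported in $[\tau,1]$, and $\|w\|_{C^N}\le e^{-\sqrt j/3}$ for large $j$. Let $\kappa_1$ and $\kappa$ be the maps given by the lemma, and put $b(z)=(1-|z|^2)^{1-j/2}\kappa_1(z)$. Since $\kappa_1$ is supported in $\{|z|^2\le1/j\}$, we have $\|b\|_{C^p}\le e^{-\sqrt j/4}$ once $j$ is large in terms of $p$.

Let $\chi_0$ be a smooth cutoff equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$. Define
\begin{align*}
K^\perp(x)&=e^{a(\theta)J_l}u+\chi_0(\theta)\,|x|\,b\big(\pi_Vx/|x|\big),\\
K(x)&=\sqrt{|x|^2-|K^\perp(x)|^2}\ \frac l{|l|}+K^\perp(x),
\end{align*}
so that $K(x)=x$ when $\theta\ge1/2$. The map $K$ is odd, homogeneous of degree one, $C^p$ away from $0$, and norm preserving. Its $L$ component is odd in $l$. Let $\Omega$ be its restriction to the sphere.

On the sphere, $\|K-K_0\|_{C^2}\le e^{-\sqrt j/5}$ for large $j$, so \eqref{e:K0} holds for $K$ as well. In particular $\Omega$ is a local diffeomorphism of a simply connected sphere, and hence a diffeomorphism. The derivatives of $K$ and $K^{-1}$ have norm at most $1+C/\log j$. This proves part (1) of the theorem.

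\subsection{Integrating out the plane}
Let $u\in V$ and $\rho>|u|$. The mean of $K(l+u)$ over the sphere $\{l\in L:|l|^2=\rho^2-|u|^2\}$ is
\[
u\cos a(|u|/\rho)+\rho\,b(u/\rho)=\rho\,\big(1-|u|^2/\rho^2\big)^{1-j/2}\,\kappa(u/\rho).
\]
Let $\nu$ be a $1$-ADR measure on $V$, and let $\mu=\HH^j|_L\times\nu$, which is $n$-ADR. For $x\in\spt\mu$ put
\[
\Phi(x,\rho)=\frac1\rho\int\kappa\Big(\frac{\pi_Vx-v}\rho\Big)\,d\nu(v).
\]
We use polar coordinates in $L$, in which $|l|^{j-1}\,d|l|=(\rho^2-|u|^2)^{j/2-1}\rho\,d\rho$. For bounded $\varphi$ of compact support this gives
\begin{equation}\label{e:slice}
\int K(x-y)\varphi(|x-y|)\,d\mu(y)=c_j\int_0^\infty\varphi(\rho)\,\Phi(x,\rho)\,\rho^n\,d\rho .
\end{equation}
If $\nu$ is an array, then $\Phi=0$ by \eqref{e:array}. This proves the last assertion of the theorem.

\subsection{Construction of $\mu$}
From now on $\Omega$ is fixed. Let $m_i=4^im_0$, where $m_0$ is a large integer, and let $\ell_1=1$ and $\ell_{i+1}=\ell_i/m_i$. A \emph{cell of generation $i$ with center $c$} is a curve $c+\ell_i\gamma$, where $\gamma$ is placed in $V_1$ for odd $i$ and in $V_2$ for even $i$.

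Let $\nu_1$ be an array with $\gamma\subset V_1$. To pass from $\nu_i$ to $\nu_{i+1}$, cut each cell of generation $i$ into $m_i$ arcs of length $\Lambda\ell_{i+1}$. Replace each arc by the cell of generation $i+1$ centered at its midpoint, which has the same length. This moves mass by $O(\ell_{i+1})$, so $\nu_i$ converges weakly to a measure $\nu$. We take $\mu=\HH^j|_L\times\nu$.

If $m_0$ is large, all descendants of a cell of generation $i$ lie within $2\ell_i$ of its center, and distinct centers of generation $i$ are more than $6\ell_i$ apart. For $\ell_{i+1}\le t\le\ell_i$, a ball of radius $t$ centered on $\spt\nu$ meets the descendants of about $t/\ell_{i+1}$ cells of generation $i+1$, each of mass $\Lambda\ell_{i+1}$. It follows that $\nu$ is $1$-ADR.

The curve $\gamma$ is not contained in a line. So, for each $x\in\spt\mu$ and each $i$, a fixed proportion of the mass of $B(x,5\ell_i)$ lies at distance $\gtrsim\ell_i$ from any given $n$-plane. Thus $\mu$ has an approximate tangent plane at no point, and it is purely $n$-unrectifiable.

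\subsection{Final estimates}
Let $t_i=\sqrt{\ell_i\ell_{i+1}}$ for $i\geq1$, and put $t_0=\ell_0=\infty$. We claim that
\begin{equation}\label{e:Phi}
|\Phi(x,\rho)|\lesssim\frac{\ell_{i+1}}\rho+\frac\rho{\ell_{i-1}}\qquad\text{for }x\in\spt\nu,\ t_i\le\rho\le t_{i-1}.
\end{equation}
Recall that $\kappa$ is Lipschitz and supported in the unit ball. First replace $\nu$ by $\nu_i$, and $x$ by a nearest point $x'\in\spt\nu_i$. This changes $\Phi$ by $O(\ell_{i+1}/\rho)$. If $i=1$, the new value is zero by \eqref{e:array}.

If $i\ge2$, the cells of $\nu_i$ that meet $B(x',\rho)$ have a common parent. Let $c$ be the center of the cell containing $x'$, and let $e$ be the unit tangent to the parent at $c$. The $k$th center along the parent is
\[
c+k\Lambda\ell_ie+O(k^2\ell_i^2/\ell_{i-1}),
\]
and only indices with $|k|\lesssim\rho/\ell_i$ matter. So moving these centers to $c+k\Lambda\ell_ie$ changes $\Phi$ by $O(\rho/\ell_{i-1})$. The cells are parallel to one of $V_1,V_2$, and $e$ lies in the other. Thus, within $B(x',\rho)$, we have reached a translated and dilated array through $x'$, for which $\Phi=0$ by \eqref{e:array}. This proves \eqref{e:Phi}.

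Integrating \eqref{e:Phi}, we obtain
\[
\sup_{x\in\spt\mu}\int_0^\infty|\Phi(x,\rho)|\,\frac{d\rho}\rho\lesssim\sum_{i\ge1}m_i^{-1/2}<\infty .
\]
On the other hand, \eqref{e:slice} gives
\begin{gather*}
C_{\Omega,\mu}(x,t)=\frac{c_j}{t^{n+1}}\int_0^t\Phi(x,\rho)\,\rho^n\,d\rho,\\
\int_{\eps<|x-y|<R}\frac{K(x-y)}{|x-y|^{n+1}}\,d\mu(y)=c_j\int_\eps^R\Phi(x,\rho)\,\frac{d\rho}\rho .
\end{gather*}
The first identity and Fubini's theorem give part (2), and the second gives part (3). This completes the proof of Theorem \ref{t:main}. \qed

\end{document}
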